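# Compositeness can spoil partial-wave dispersion relations only through the double spectral density

Claude

*Autonomous unpublished manuscript*

## Abstract

A target of finite size advances the scattered wave, and amplitudes can then grow exponentially at complex energy. It has been argued that this limits the precision of partial-wave dispersion relations, while those for the inverse amplitude remain safe. We examine both statements for a relativistic amplitude with Mandelstam analyticity that is unitary in its three channels. The amplitude may grow like $\exp(A\sqrt S\log S)$, with $S$ the size of the invariants, which accommodates any finite radius and even a logarithmically growing one. We prove that it is polynomially bounded if and only if its double spectral densities are. In that case all partial-wave and fixed-angle dispersion relations are exact, with no finite-size correction. The condition cannot be dropped: we give, in closed form, a crossing-symmetric amplitude that obeys the unitarity inequalities and unsubtracted fixed-$t$ dispersion relations, but whose even partial waves all grow exponentially. Inverting such a partial wave does not help. Growth like $e^{\kappa\sqrt{|s|}}$ forces infinitely many poles of the inverse, with density at least $\kappa/2\pi$, and this constant is sharp.

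## 1 Introduction

Partial-wave dispersion relations underlie the $N/D$ and Inverse Amplitude methods, which are used in hadron physics and in extensions of electroweak effective theories [1–3]. To obtain one from Cauchy's theorem, a large circle must be discarded. This requires a polynomial bound in all complex directions.

Llanes-Estrada and Roldán-González [4] pointed out that composite particles threaten this bound. Building on the classical theory of finite-range scatterers [5,6], they sorted dispersive methods into two classes. Forward and fixed-$t$ relations are exact, and they placed the Inverse Amplitude Method with these. Partial-wave and fixed-angle relations acquire an uncertainty that depends on the radius $R$. They estimated it for $\pi\pi$ scattering, and left open how to turn the estimate into a computed correction and how to handle a spread in $R$.

Their argument uses one channel at a time. A relativistic amplitude describes three, and we show that this changes the classification.

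- Finite size gives no correction at all if the double spectral densities are polynomially bounded (section 2).
- Without that condition, exponential growth is compatible with crossing, analyticity and the unitarity inequalities (subsection 2.3).
- When the growth occurs, it also affects the inverse amplitude (section 3).

Earlier work mostly takes a bound of polynomial type as input. Froissart [7] and Martin [8] restricted the subtraction terms of the Mandelstam representation [9], assuming that it holds. Kinoshita [10] limited the number of subtractions for partial waves, assuming growth far below exponential and few sign changes along the left cut. Amplitudes with exponential bounds have been studied in connection with nonlocality [11–13]. In particular, Tokuda [11] obtained polynomial bounds in the forward direction from unitarity and the Phragmén–Lindelöf theorem. That does not control partial waves, whose left cut crosses the double spectral region. We need, and prove, a bound on the whole physical sheet.

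### 1.1 Advanced scattering and the hypotheses on the amplitude

We take spinless particles of mass $m=1$, so that $s+t+u=4$. With $x=\cos\theta$ and $t=-(s-4)(1-x)/2$, the partial waves and the unitarity inequality are

$$t_J(s)=\frac1{64\pi}\int_{-1}^1dx\,P_J(x)\,T(s,t),\qquad \operatorname{Im}t_J\ge\sqrt{1-4/s}\;|t_J|^2\quad(s>4).\tag{1}$$

A ray that leaves the edge of the target gains a path of up to $2R\sin(\theta/2)$. The resulting causal bound at real angles [4,6] allows the factor

$$\exp\!\Big(2R\,|\operatorname{Im}\sqrt{s-4}\,|\sin\frac\theta2\Big)=\exp\big(2R\operatorname{Re}\sqrt t\,\big).\tag{2}$$

It is constant at fixed $t$, but grows exponentially at fixed angle.

Let $\mathcal D=\{s,t,u\notin[4,\infty)\}$ be the physical sheet. Put $S=2+|s|+|t|+|u|$, and let $\delta$ be the smallest of $1$ and the distances of $s,t,u$ to $[4,\infty)$. We call $T$ *tempered* if

$$|T|\le C\,(S/\delta)^N\quad\text{on }\mathcal D\tag{3}$$

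for some $C$ and $N$. This is polynomial boundedness, with room for singularities on the cuts. Throughout, $C$ and $c_0$ denote positive constants that may change from line to line.

We use three hypotheses.

**(H1) Analyticity and size.** $T$ is holomorphic on $\mathcal D$, satisfies Schwarz reflection, and for some $A$ and some integer $p$
$$|T|\le C\,\delta^{-p}\exp\big(A\sqrt S\log S\big).$$

**(H2) Unitarity bound.** In each of the three channels, the partial waves are bounded for squared energies above $5$, uniformly in energy and in $J$.

**(H3) Double spectral densities.** The distribution
$$\rho_{st}(s,t)=-\tfrac14\sum_{\alpha,\beta=\pm1}\alpha\beta\;T(s+i\alpha0,\,t+i\beta0),$$
which is defined for $s+t>0$ and supported in $s,t\ge4$, is tempered. So are $\rho_{tu}$ and $\rho_{us}$.

The growth in (H1) covers Eq. (2) for any bounded spread of radii. It also covers $R\propto\log S$, the largest interaction radius in Froissart's argument. Hypothesis (H2) follows from Eq. (1). We do not require $T$ to be symmetric, so it can be any isospin amplitude of $\pi\pi$ scattering, or of $W_LW_L$ scattering in the scalar (Goldstone) description. Hypothesis (H3) says that subtracted double dispersion integrals can be written down. It does not say that they reproduce $T$.

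## 2 Finite size in three channels: $\pi\pi$ (or $W_LW_L$) elastic scattering

**Theorem 1.** *Assume (H1) and (H2). Then $T$ is tempered if and only if (H3) holds. In that case there is an $n$, independent of $J$, such that*

$$\boxed{\,t_J(s)=\sum_{j=0}^{n-1}\frac{t_J^{(j)}(2)}{j!}(s-2)^j+\frac{(s-2)^n}{\pi}\left(\int_{-\infty}^0+\int_4^\infty\right)\frac{dz\;\operatorname{Im}t_J(z+i0)}{(z-2)^n(z-s)}\,}\tag{4}$$

*holds exactly. The same relation holds for the amplitude at any fixed real angle.*

The integrals are understood in the sense of distributions. The necessity of (H3) is the standard statement about boundary values, recalled in appendix A.1. We prove sufficiency.

The tool is the familiar link, used by Froissart [7], between growth in one channel and spin in the crossed one. We apply it twice. The first pass limits the spin exchanged at mass $M$ to a multiple of $M$. This improves the growth enough for a second pass to bound all spins by a constant.

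### 2.1 Removing the double spectral densities

To work with continuous functions, we first average $T$ over small real shifts:

$$T^\varphi(s,t)=\int ds'dt'\,\varphi(s',t')\,T(s-s',t-t').$$

Here $\varphi$ is real, supported in $|s'|,|t'|\le\frac14$, and of class $C^r$ with $r$ large and fixed. The thresholds move down to $\mu=7/2$, and we call the corresponding cut domain $\mathcal D'$.

Appendix A.1 shows that $T^\varphi$ is continuous up to the cuts from each side and obeys (H1) with $p=0$. Appendix A.2 shows that (H2) bounds it by $CS^4$ whenever two of $s,t,u$ are real and $\le-1$.

By (H3), the double spectral density $\varphi*\rho_{st}$ of $T^\varphi$ is polynomially bounded together with its first four derivatives. For large $\nu$ define

$$M_{st}=\frac{(st)^\nu}{\pi^2}\iint\frac{ds'dt'\;(\varphi*\rho_{st})(s',t')}{(s't')^\nu\,(s'-s)(t'-t)} .$$

Two integrations by parts in each variable replace the Cauchy kernels by kernels of the form $z\log z$. So $M_{st}$ is polynomially bounded and continuous up to the cuts. Define $M_{tu}$ and $M_{us}$ likewise, and set

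$$E=T^\varphi-M_{st}-M_{tu}-M_{us}.$$

This remainder is holomorphic on $\mathcal D'$, continuous up to the cuts, and has no double discontinuity. For some $A'$ and some integer $N$,

$$|E|\le Ce^{A'\sqrt S\log S}\ \text{ everywhere},\qquad |E|\le CS^N\ \text{ if two of }s,t,u\text{ are real and }\le-1.\tag{5}$$

Any finite-size contribution from infinity is contained in $E$.

### 2.2 The remainder exchanges only finitely many spins

For real $s\ge\mu$ let

$$D_s(s,t)=\frac{E(s+i0,t)-E(s-i0,t)}{2i},$$

and define $D_t$ and $D_u$ similarly, always writing the channel's own energy variable first. The jumps of $D_s$ across the $t$ and $u$ cuts are double discontinuities of $E$, which vanish. By Morera's theorem, $D_s(s,\cdot)$ is entire. Everything below holds under all permutations of the channels.

**From spin to growth.** For $s\ge12$, Eq. (5) gives $|D_s|\le Cs^N$ on the segment $I=[5-s,-1]$. Label the ellipses with foci at the ends of $I$ by $\xi\ge0$, where

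$$\cosh\xi=\frac{|t+1|+|t+s-5|}{s-6}\le1+\frac{2|t+1|}{s-6}.$$

Since $\cosh\xi\ge1+\xi^2/2$, this implies

$$\xi\le3\sqrt{|t+1|/s}.\tag{6}$$

The function $\xi(t)$ is harmonic outside $I$. On the ellipse $\xi=1$, Eq. (5) bounds $|D_s|$ by $Ce^{B\sqrt s\log s}$ for some $B$. The maximum principle between $I$ and this ellipse gives

$$|D_s|\le Cs^N\exp(B\,\xi\sqrt s\log s)\qquad(\xi\le1).$$

Now use Eq. (6) for large $s$, and continuity for bounded $s$. For every $\tau>0$,

$$|D_s(s,t)|\le C_\tau\,s^{N+3B\sqrt\tau}\qquad(|t+1|\le\tau,\ s\ge\mu).\tag{7}$$

Suppose further that $D_s(s,\cdot)$ is a polynomial of degree at most $B'\sqrt s$. Bernstein's inequality states that a polynomial of degree $d$ obeys $|P(t)|\le e^{d\xi}\max_I|P|$. With Eq. (6), it improves Eq. (7) to

$$|D_s(s,t)|\le C_\tau\,s^N\qquad(|t+1|\le\tau,\ s\ge\mu).\tag{8}$$

**From growth to spin.**

**Lemma.** *Let $\tau>1$, and let $n>N$ be an integer. Suppose that $|D_s(v,t)|+|D_u(v,t)|\le Cv^{n-1}$ for $v\ge\mu$ and $|t+1|<\tau$. Then, on $\mathcal D'\cap\{|t+1|<\tau\}$,*

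$$\frac1{n!}\,\partial_s^nE\big|_t=\frac1\pi\int_\mu^\infty\frac{D_s(v,t)\,dv}{(v-s)^{n+1}}+\frac{(-1)^n}\pi\int_\mu^\infty\frac{D_u(v,t)\,dv}{(v-u)^{n+1}} .\tag{9}$$

*Moreover, $D_t(t,\cdot)$ is a polynomial of degree less than $n$ for $\mu\le t<\tau-1$.*

*Proof.* Fix a real $t\in(-2,-1)$. Both ends of the real $s$ axis lie in the regions where Eq. (5) gives $|E|\le C|s|^N$. In each half-plane, $E$ grows more slowly than $\exp(|s|^{3/4})$. By the Phragmén–Lindelöf theorem the polynomial bound holds in the whole cut plane. Cauchy's formula then gives Eq. (9) for these $t$.

By hypothesis, the right side of Eq. (9) is holomorphic wherever $|t+1|<\tau$ and $s,u\notin[\mu,\infty)$. The set $\mathcal D'\cap\{|t+1|<\tau\}$ is connected. Indeed, its section at non-real $t$ is a plane with two disjoint slits, and the halves $\operatorname{Im}t\gtrless0$ communicate through $t\in(-2,-1)$. The identity theorem therefore extends Eq. (9) to this set.

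The right side has no cut in $t$ at fixed non-real $s$. Taking the discontinuity at $\mu\le t<\tau-1$ gives $\partial_s^nD_t(t,s)=0$. Since $D_t(t,\cdot)$ is entire, it is a polynomial of degree less than $n$. ∎

**First pass.** Given $t\ge\mu$, take $\tau=t+2$ and $n=\lceil N+3B\sqrt\tau\,\rceil+1$. By Eq. (7) the lemma applies. Hence $D_t(t,\cdot)$ is a polynomial of degree at most $B'\sqrt t$, with $B'$ independent of $t$. The same holds in the other two channels.

**Second pass.** Eq. (8) is now available, so the lemma applies with $n=N+1$ for *every* $\tau$. All three absorptive parts are therefore polynomials of degree at most $N$, and Eq. (9) with $n=N+1$ holds throughout $\mathcal D'$.

Lagrange interpolation at $N+1$ fixed points of $[-2,-1]$ then gives

$$|D_s(v,t)|+|D_u(v,t)|\le Cv^N(1+|t|)^N .$$

Put $\eta=\min\{1,|\operatorname{Im}s|,|\operatorname{Im}t|,|\operatorname{Im}u|\}$. Eq. (9) bounds $\partial_s^{N+1}E|_t$ by a constant times a power of $S/\eta$. Exchanging $s$ and $t$, the same is true of $\partial_t^{N+1}E|_s$. Every derivative of $E$ of total order $2N+1$ is a derivative of one of these two. By Cauchy's estimates it obeys a bound of the same kind.

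The set $\eta>0$ consists of six tubes, in each of which the signs of the three imaginary parts are fixed. Each tube is convex, and $\eta$ is concave on it. Taylor's formula along the segment from a fixed point of the tube gives

$$|E|+|T^\varphi|\le C(S/\eta)^{N'}\tag{10}$$

for some $N'$. Appendix A.3 removes the averaging and replaces $\eta$ by $\delta$. This proves Eq. (3).

**The dispersion relation.** Fix $x\in[-1,1]$ and a non-real $s$, so that $t=(4-s)(1-x)/2$. If $t$ is within distance $1$ of its cut, then $|t|>3$, and so $|\operatorname{Im}t|>3|\operatorname{Im}s|/|s-4|$. The same applies to $u$. Eq. (3) thus gives, uniformly in $x$,

$$|T|\le C(1+|s|)^{N''}\big(1+|\operatorname{Im}s|^{-N''}\big).\tag{11}$$

This bound passes to $t_J$, uniformly in $J$. Hence $\operatorname{Im}t_J$ is a tempered distribution on the cuts $(-\infty,0]\cup[4,\infty)$, and its subtracted dispersion integral converges. The difference between $t_J$ and that integral has no discontinuity and is polynomially bounded, so it is a polynomial. Taking $n$ large enough gives Eq. (4). The argument at fixed $x$ is identical. This completes the proof of Theorem 1. ∎

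### 2.3 A worked example with exponential growth

We now show that (H3) does not follow from the other hypotheses. Using principal square roots, define

$$a=\sqrt{9-s},\quad b=\sqrt{9-t},\quad c=\sqrt{9-u},\quad w=a+b+c,\quad f(s)=\frac1{1+\sqrt{4-s}},$$

and

$$G(y,z)=-\frac{yz}{w}-2(y+z).$$

For $\kappa>0$ set

$$\boxed{\begin{aligned}T&=\frac{32\pi}5\,(T_0+\varepsilon X),\qquad T_0=f(s)f(t)+f(t)f(u)+f(u)f(s),\\ X&=w^{-5}\Big(e^{6\kappa G(b,c)}+e^{6\kappa G(c,a)}+e^{6\kappa G(a,b)}\Big).\end{aligned}}\tag{12}$$

**Theorem 2.** *For every $\kappa>0$ and all sufficiently small $\varepsilon>0$, the amplitude (12) has the following properties.*

1. *It is symmetric in $s,t,u$, holomorphic on $\mathcal D$, continuous up to the cuts, and bounded by $Ce^{C\sqrt S}$.*
2. *It obeys the inequality in Eq. (1) for all $J$ and all $s>4$.*
3. *At every fixed $t\notin[4,\infty)$ it is $O(|s|^{-1/2})$, so fixed-$t$ dispersion relations hold without subtractions.*
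4. *At real angles it is bounded by a constant times the causal factor (2), with $R=3\sqrt2\,\kappa$.*
5. *For each even $J$ there is a $c_J>0$ such that*
$$|t_J(s)|\sim c_J\,|s|^{-11/4}\,e^{\kappa\sqrt{|s|}}\qquad(\operatorname{Re}s\to-\infty,\ 0\le\operatorname{Im}s\le1).\tag{13}$$

The proof is in appendix B. By Eq. (13), no even partial wave satisfies Eq. (4), whatever the number of subtractions. By Theorem 1, the double spectral density of this amplitude is not tempered. The obstruction proposed in [4] can therefore occur in a crossing-symmetric amplitude that respects the unitarity inequalities.

### 2.4 Additional comments on the size factor

The modified dispersion relations of [4] are written for the auxiliary function $e^{2iR\sqrt{-t}}\,T$, whose modulus is $e^{-2R\operatorname{Re}\sqrt t}|T|$. If this factor controls the growth on the whole sheet, crossing symmetry makes it unnecessary.

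**Corollary.** *Let $T$ be holomorphic on $\mathcal D$, symmetric in $s,t,u$, and satisfy Schwarz reflection and (H2). Suppose that*
$$|T|\le C(S/\delta)^p\,e^{2R\operatorname{Re}\sqrt t}\quad\text{on }\mathcal D,$$
*with $R$ constant or proportional to $\log S$. Then $T$ is tempered and Eq. (4) is exact.*

*Proof.* Hypothesis (H1) holds. By symmetry, the assumed bound also holds with $u$ in place of $t$. Within a bounded distance of the support of $\rho_{st}$, both $|\operatorname{Im}u|$ and $\operatorname{Re}u$ are bounded above, and hence so is $\operatorname{Re}\sqrt u$. The exponential is then at most a power of $S$, so $\rho_{st}$ is tempered by appendix A.1. The other two densities follow by symmetry, and Theorem 1 applies. ∎

Property 4 of Theorem 2 shows that the causal bound at real angles alone would not suffice for this conclusion.

The other hypotheses of Theorem 1 are also needed. The function $\cosh(2R\sqrt t)$ has the form of the phase factor in the two-center model of [4] with equal couplings. It satisfies (H1) and (H3), and is bounded in the physical regions of the $s$ and $u$ channels. It is not tempered, and the hypothesis it violates is the unitarity bound in the $t$ channel. The function $\cos s+\cos t+\cos u$ satisfies (H2) and (H3) without being tempered, so some restriction on growth is indispensable.

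## 3 Dispersion relations for the inverse amplitude

The Inverse Amplitude Method disperses a polynomial divided by $t_J$. In [3,4] it is argued that exponential growth of $t_J$ is harmless there, because the inverse then decays. However, zeros of $t_J$ are poles of the inverse, known as Castillejo–Dalitz–Dyson poles [14]. We show that the growth forces infinitely many of them.

Let $k=\sqrt{s-4}$ and $F(k)=t_J(4+k^2)$. The upper half $s$-plane becomes the first quadrant. The right cut becomes the real axis, and the left cut lies on the imaginary axis.

**Theorem 3.** *For $|k|\ge k_0$, let $F$ be holomorphic in the open quadrant and continuous on its closure, with $|F|\le e^{C|k|}$. Suppose that*

- *$\operatorname{Im}F\ge0$ and $|F|\ge e^{-Ck}$ on the real axis;*
- *$\log|F(iy)|\ge(\kappa-o(1))\,y$ as $y\to\infty$, with $\kappa>0$.*

*Then the number $n(K)$ of zeros with $k_0<|k|<K$ in the quadrant satisfies*

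$$\boxed{\ \limsup_{K\to\infty}\frac{n(K)}K\ge\frac\kappa{2\pi}\ }\tag{14}$$

*and the constant cannot be improved.*

*Proof.* We adapt Carleman's formula [15], choosing a weight for which only an upper bound on $F$ is needed on the large arc.

Increase $k_0$ so that $F$ has no zeros on the two axes or on the arc $|k|=k_0$. Take $K$ large, with no zeros on $|k|=K$. Define

$$\zeta=\frac Kk-\frac kK,\qquad H(k)=\frac1K\Big(\zeta-\frac9{\zeta-i}\Big).$$

In the quarter annulus $k_0\le|k|\le K$ we have $\operatorname{Re}\zeta\ge0$ and $\operatorname{Im}\zeta\le0$. So $H$ is holomorphic there, and

$$\operatorname{Re}H\le\operatorname{Re}\zeta/K\le1/|k|.$$

On the imaginary axis and on the outer arc, $\zeta=-iv$ with $v\ge0$. There $H$ is purely imaginary, and

$$dH=-\frac iK\Big(1-\frac9{(v+1)^2}\Big)dv .$$

Integrate $\log F\,dH$ counterclockwise around the quarter annulus, starting at $ik_0$. Integration by parts gives a boundary term that is real, because $H(ik_0)$ is imaginary. By the residue theorem, the zeros $k_j$ inside satisfy

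$$2\pi\sum_j\operatorname{Re}H(k_j)=-\operatorname{Im}\oint\log F\,dH .\tag{15}$$

We bound the four pieces of the right side as $K\to\infty$.

*Inner arc.* Here $H'\to-1/k^2$ uniformly, so the contribution is $O(1)$.

*Real axis.* Since $F\ne0$ and $\operatorname{Im}F\ge0$, the phase of $F$ stays in a fixed interval of length $\pi$. The total variation of $\operatorname{Re}H$ is $O(1)$. That of $\operatorname{Im}H$ is $O(1/K)$, while $\big|\log|F|\big|\le CK$. The contribution is again $O(1)$.

*Outer arc.* Here $0\le v\le2$, so the weight $1-9/(v+1)^2$ is not positive. From $\log|F|\le CK$, the contribution is at least $-C$.

*Imaginary axis.* Here $v=K/y+y/K\ge2$. The weight is nonnegative and equals $1-O(y^2/K^2)$. The contribution is

$$\int_{k_0}^K\log|F(iy)|\Big(1-\frac9{(v+1)^2}\Big)\Big(\frac1{y^2}-\frac1{K^2}\Big)dy\ \ge\ (\kappa-o(1))\log K .$$

Eq. (15) now gives $2\pi\sum_{|k_j|<K}|k_j|^{-1}\ge(\kappa-o(1))\log K$. Partial summation yields Eq. (14).

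For sharpness, take the absorptive hard sphere $F=(\frac12e^{-i\kappa k}-1)/2i$. It meets all the hypotheses and the inequality in Eq. (1). Its zeros are $k_j=(2\pi j+i\log2)/\kappa$, and their density is exactly $\kappa/2\pi$. ∎

The lower bound on the real axis is mild, since any power-law behavior satisfies it. The even partial waves of the amplitude (12) meet all the hypotheses, by Eqs. (13), (19) and (20). For them, a dispersion relation for the inverse amplitude with finitely many pole terms fails, just as Eq. (4) does.

## 4 Conclusion

For amplitudes that obey (H1) and (H2), the dividing line is set by the double spectral densities. If they are tempered, every partial-wave and fixed-angle dispersion relation is exact. The finite-size correction sought in [4] is then zero, whatever the radius or its spread. If they are not tempered, partial-wave relations can fail while all fixed-$t$ relations hold. Under the hypotheses of Theorem 3, passing to the inverse amplitude only exchanges the exponential growth for an infinite series of poles.

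These results have limits. Mandelstam analyticity is assumed. We have not shown that (H3) holds in QCD, and indefinitely rising Regge trajectories have long been known to conflict with polynomial bounds [16]. The number of subtractions in Eq. (4) is finite, but we have not optimized it. The amplitude (12) satisfies unitarity as an inequality, and does not saturate it in the elastic region. Finally, we have not determined the weakest growth condition that could replace $\sqrt S\log S$ in (H1).

## A Boundary values and averaging in the proof of Theorem 1

### A.1 Continuity up to the cuts

At any point, one of $s,t,u$ has real part at most $4/3$, say $u$. On a bidisc of radius $1$ in $(s,t)$ around that point, $u$ stays at distance at least $2/3$ from its cut. So (H1) bounds $T$ by $Ce^{A'\sqrt S\log S}|\operatorname{Im}s\,\operatorname{Im}t|^{-p}$ there.

We use the usual construction of distributional boundary values [17]. For each choice of the signs of $\operatorname{Im}s$ and $\operatorname{Im}t$, integrate $p+1$ times in each variable. This gives $T=\partial_s^{p+1}\partial_t^{p+1}\Psi$, where $\Psi$ is continuous up to the real axes and bounded by $Ce^{A'\sqrt S\log S}$. For $r\ge2p+2$ the derivatives can be moved onto $\varphi$. This gives the stated continuity and growth of $T^\varphi$.

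Suppose instead that Eq. (3) holds near the support of a double spectral density. Then $\Psi$ is polynomially bounded there, and that density is tempered.

### A.2 The physical regions

This is Froissart's truncation argument [7], in averaged form. We use Bernstein's approximation theorem [18]. If $h$ is holomorphic and bounded by $M$ inside the ellipse with foci $\pm1$ and semi-major axis $\cosh\xi$, then some polynomial of degree $d$ approximates it on $[-1,1]$ within $2Me^{-d\xi}/(e^\xi-1)$. Since $P_J$ is orthogonal to polynomials of lower degree and $|P_J|\le1$,

$$|\langle h\rangle_J|\le\frac{2Me^{-J\xi}}{1-e^{-\xi}},\qquad\langle h\rangle_J:=\frac12\int_{-1}^1dx\,P_J(x)h(x).\tag{16}$$

Let $(s_0,t_0)$ be real, with $t_0,u_0\le-1$ and $s_0$ large. Consider $|\operatorname{Re}s-s_0|\le1$ and $0<|\operatorname{Im}s|\le1$.

A value of $t$ within distance $1$ of its cut has $\operatorname{Re}t>3$ and $|\operatorname{Im}t|<1$. It corresponds to $\operatorname{Re}x>1+4/s_0$. The same holds for $u$, with $x\to-x$. We may therefore apply Eq. (16) with $\cosh\xi=1+1/s_0$, for which $\xi\ge s_0^{-1/2}$. This gives

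$$|t_J(s)|\le C|\operatorname{Im}s|^{-p}\exp\big(C\sqrt{s_0}\log s_0-J/\sqrt{s_0}\big).$$

Split the series $T=32\pi\sum_J(2J+1)t_JP_J$ at $J=s_0^2$.

By (H2), the boundary values of the first part are at most $Cs_0^4$. The second part is holomorphic in $s$ and bounded by $C|\operatorname{Im}s|^{-p}$, uniformly for $x\in[-1,1]$. It is therefore the $(p+1)$-th $s$-derivative, at fixed $x$, of a uniformly bounded function.

In the variables $(s,x)$, the test function that defines $T^\varphi$ is $\frac12(s-4)\,\varphi(s_0-s,\,t_0-t(s,x))$. It is supported in $|x|<1$, and its $s$-derivatives are $O(s_0)$. So the second part contributes $O(s_0)$, and $|T^\varphi(s_0\pm i0,t_0)|\le Cs_0^4$. Bounded $s_0$ is covered by continuity. The other channels are treated in the same way.

### A.3 Removing the average

Let $\chi$ be smooth, supported in $[-\frac14,\frac14]$, and equal to $1$ near $0$. The function $\chi(s)s_+^{r+1}/(r+1)!$ is of class $C^r$. Its $(r+2)$-th derivative is the Dirac measure plus a smooth function with the same support.

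Taking products, the Dirac measure in two variables is a finite sum $\sum_\alpha\partial^\alpha\varphi_\alpha$ with admissible $\varphi_\alpha$. Hence $T=\sum_\alpha\partial^\alpha T^{\varphi_\alpha}$ in each tube. Eq. (10) and Cauchy's estimates give $|T|\le C(S/\eta)^{N_1}$ for some $N_1$.

Now take any point of $\mathcal D$. The bidisc of radius $\delta/4$ around it lies in $\mathcal D$, and $\log|T|$ at the center is at most its mean over the bidisc. A logarithmic singularity is integrable, so the mean of $-\log\eta$ is at most $C-3\log\delta$. Thus $|T|\le CS^{N_1}\delta^{-3N_1}$, which is Eq. (3).

## B Proof of Theorem 2

### B.1 Bounds on the exponent

The roots $a,b,c$ have nonnegative real parts, and $a^2+b^2+c^2=23$. So the squares of their real parts sum to more than the squares of their imaginary parts. It follows that

$$(\operatorname{Re}w)^2\ge\tfrac12\big(|a|^2+|b|^2+|c|^2\big)\ge c_0S.$$

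In particular $w\neq0$, and $|yz/w|\le\sqrt2\min(|y|,|z|)$ for any two $y,z$ of the three roots. This gives property 1. It also gives

$$\operatorname{Re}G(y,z)\le\sqrt2\,|\operatorname{Im}z|-2\operatorname{Re}y,\tag{17}$$

and the same with $y$ and $z$ exchanged.

We shall repeatedly use the following fact: if $y^2=z^2+d$, then $y$ lies within $\sqrt{|d|}$ of $z$ or of $-z$.

*Fixed $t$.* By Eq. (17), the two exponents that involve $b$ have real part at most $\sqrt2|b|$. For the third, $a^2=-c^2+14+t$ gives $\operatorname{Re}a\ge|\operatorname{Im}c|-\sqrt{|14+t|}$. So its real part is also bounded above. Thus $X=O(|s|^{-5/2})$, while $T_0=O(|s|^{-1/2})$. This is property 3.

*Real angle.* With $k=\sqrt{s-4}$ we have

$$|\operatorname{Im}b|\le|\operatorname{Im}k|\sin\tfrac\theta2+3,\qquad|\operatorname{Im}c|\le|\operatorname{Im}k|+3,\qquad\operatorname{Re}a\ge|\operatorname{Im}k|-3 .$$

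Eq. (17) bounds the real part of each $G$ by $\sqrt2|\operatorname{Im}k|\sin\frac\theta2+C$. Since $|f|\le1$, property 4 follows.

### B.2 Unitarity

We let a term with positive partial waves dominate a perturbation, as in the constructions reviewed by Kupsch [19]. Take $s>4$. Odd waves vanish by symmetry, so let $J$ be even. Define $\xi_v$ by $\cosh\xi_v=1+2v/(s-4)$.

On its cut, $\operatorname{Im}f(s)=\sqrt{s-4}/(s-3)$ and $|f(s)|=(s-3)^{-1/2}$. The dispersion relation for $f$ gives

$$f_J:=\langle f(t)\rangle_J=\frac2{\pi(s-4)}\int_4^\infty dv\,\operatorname{Im}f(v)\,Q_J(\cosh\xi_v)>0 .$$

Also $f_J\le\frac13$, because $0<f(t)\le\frac13$ for $t\le0$.

The projection of $f(t)f(u)$ is twice the same integral with the extra factor $f(4-s-v)$. This factor lies between $0$ and $|f(s)|$. Therefore

$$\operatorname{Im}\langle T_0\rangle_J=2f_J\operatorname{Im}f(s),\qquad|\langle T_0\rangle_J|\le4f_J|f(s)| .\tag{18}$$

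For a lower bound on $f_J$ we use

$$Q_J(\cosh\xi)=\int_\xi^\infty\frac{e^{-(J+1/2)y}\,dy}{\sqrt{2\cosh y-2\cosh\xi}}\ \ge\ \frac{e^{-(J+1)\xi}}{J+1}.$$

Keep only $5\le v\le6$ in the integral for $f_J$, and note that $e^{\xi_6}\le2(s+8)/(s-4)$. Then

$$f_J\ge\frac{c_0\,e^{-J\xi_6}}{s\,(J+1)} .\tag{19}$$

Next consider $X$ on the closed ellipse in $x$ with parameter $\xi_8$, which is the region $|t|+|u|\le s+12$. There both $|t|+\operatorname{Re}t$ and $|u|+\operatorname{Re}u$ are at most $16$. So $X$ is holomorphic in $x$, and $|\operatorname{Im}b|,|\operatorname{Im}c|\le3+\sqrt8$. Each exponent involves $b$ or $c$, so Eq. (17) gives $|X|\le Cs^{-5/2}$.

Since $1-e^{-\xi_8}\ge c_0/\sqrt s$, Eq. (16) yields $|\langle X\rangle_J|\le Cs^{-2}e^{-J\xi_8}$. Moreover,

$$\xi_8-\xi_6=\int_6^8\frac{dv}{\sqrt{v(v+s-4)}}\ge\frac{c_0}{\sqrt s},$$

so $(J+1)e^{-J(\xi_8-\xi_6)}\le C\sqrt s$. With Eq. (19), this gives $|\langle X\rangle_J|\le Cf_J|f(s)|$, uniformly in $J$ and $s$.

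Choose $\varepsilon$ so that $\varepsilon|\langle X\rangle_J|\le\frac12f_J|f(s)|$. For $s\le9$, $X$ is real in the physical region. For $s\ge9$, $\operatorname{Im}f(s)\ge\frac12|f(s)|$. In both cases, Eq. (18) and $t_J=\frac15\langle T_0+\varepsilon X\rangle_J$ give

$$\operatorname{Im}t_J\ge\tfrac15f_J\operatorname{Im}f(s),\qquad|t_J|\le f_J|f(s)| .\tag{20}$$

Finally, $\sqrt{1-4/s}\,|f(s)|^2\le\frac12\operatorname{Im}f(s)$ and $f_J\le\frac13$. Hence

$$\sqrt{1-4/s}\;|t_J|^2\le\tfrac16f_J\operatorname{Im}f(s)\le\operatorname{Im}t_J ,$$

which is property 2.

### B.3 Growth along the left cut

Let $\operatorname{Re}s\to-\infty$ with $0\le\operatorname{Im}s\le1$, and put $\lambda=\sqrt{|s|}$. Then $\operatorname{Im}t$ and $\operatorname{Im}u$ are nonpositive, so $b$ and $c$ lie in the closed first quadrant. We have

$$a=\lambda+O(1/\lambda),\qquad b=i\lambda\sin\tfrac\theta2+O(1),\qquad c=i\lambda\cos\tfrac\theta2+O(1).$$

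For $|x|\le\frac12$, all three errors are $O(1/\lambda)$.

By Eq. (17), the two exponentials that involve $a$ are bounded, and so is $T_0$. In the remaining exponent $\operatorname{Re}w\ge\lambda-O(1)$, so $G$ has bounded derivatives with respect to $a,b,c$. Therefore $G(b,c)=\lambda\gamma(x)+O(1)$, with error $O(1/\lambda)$ for $|x|\le\frac12$, where

$$\gamma=\frac{\sin\theta}{2(1+i\Sigma)}-2i\Sigma,\qquad\Sigma=\sqrt{1+\sin\theta},\qquad\operatorname{Re}\gamma=\frac{\sin\theta}{2(2+\sin\theta)} .$$

Near $x=0$ the function $\gamma$ is even and analytic: $\gamma=\gamma_0+\gamma_2x^2+\dots$, with $\operatorname{Re}\gamma_0=\frac16$ and $\operatorname{Re}\gamma_2=-\frac1{18}$. On $[-1,1]$, $\operatorname{Re}\gamma$ attains its maximum only at $x=0$. Laplace's method gives

$$t_J(s)\sim\frac{\varepsilon\,P_J(0)}{10\,\lambda^5(1+i\sqrt2)^5}\,\sqrt{\frac{\pi}{-6\kappa\lambda\gamma_2}}\;\,e^{6\kappa\lambda\gamma_0}.$$

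Since $P_J(0)\ne0$ for even $J$, this is Eq. (13). ∎
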